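\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\sha}{\mathbin{\widetilde{{\sqcup}\mkern-3mu{\sqcup}}}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\begin{document}
\title[A short proof of the Bowman-Bradley type theorem]
{A short proof of the Bowman-Bradley type theorem for finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite multiple zeta value, Bowman-Bradley theorem, adjugate matrix}
\subjclass[2020]{Primary 11M32; Secondary 05A19}
\begin{abstract}
 Finite multiple zeta values record multiple harmonic sums modulo all large primes.
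 A theorem of Saito and Wakabayashi says that their symmetrized sums
 of Bowman-Bradley type vanish, as do the corresponding sums of star values.
 We prove this theorem in full by showing that a product of $2\times2$ matrices
 generating the sums collapses to a scalar modulo each odd prime.
 The proof needs no previously known relation among the values.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite multiple zeta values}
Given positive integers $k_1,\dots,k_l$ with $k_1\ge2$,
summing $r_1^{-k_1}\dotsm r_l^{-k_l}$ over the integers $r_1>\dots>r_l\ge1$
gives the \emph{multiple zeta value} $\zeta(k_1,\dots,k_l)$,
and summing over $r_1\ge\dots\ge r_l\ge1$
gives the \emph{multiple zeta-star value} $\zeta^{\star}(k_1,\dots,k_l)$.
If the sums are cut off below a prime $p$, they can be reduced modulo $p$.
The resulting residues were studied by Hoffman~\cite{Hoffman} and Zhao~\cite{Zhao}.
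Kaneko and Zagier~\cite{KZ} assemble them into elements of the $\Q$-algebra
$\A=(\prod_p\F_p)/(\bigoplus_p\F_p)$,
in which a family indexed by the primes is zero
as soon as its components vanish for all large $p$.

\begin{defn}\label{defn:FMZV}
 The \emph{finite multiple zeta value} and the \emph{finite multiple zeta-star value}
 attached to positive integers $k_1,\dots,k_l$ are the elements
 \begin{align*}
  \zeta_{\A}(k_1,\dots,k_l)
  &=\Biggl(\sum_{p>r_1>\dots>r_l\ge1}\frac{1}{r_1^{k_1}\dotsm r_l^{k_l}}\bmod p\Biggr)_p,\\
  \zeta_{\A}^{\star}(k_1,\dots,k_l)
  &=\Biggl(\sum_{p>r_1\ge\dots\ge r_l\ge1}\frac{1}{r_1^{k_1}\dotsm r_l^{k_l}}\bmod p\Biggr)_p
 \end{align*}
 of $\A$.
\end{defn}

\subsection{Bowman-Bradley type theorems}
Shuffle $n$ twos into the sequence $3,1,\dots,3,1$ of length $2m$ in all possible ways.
The sum of the resulting multiple zeta values lies in $\Q\pi^{4m+2n}$
by a theorem of Bowman and Bradley~\cite{BB},
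and so does the sum of the star values
by a theorem of Kondo, Saito, and Tanaka~\cite{KST}.
Saito and Wakabayashi found the following finite counterpart,
whose cases $m=0$ and $n=0$ go back to
Hoffman~\cite{Hoffman} and Zhao~\cite{Zhao} respectively.
Here $\{c\}^j$ stands for $j$ consecutive entries equal to $c$.

\begin{thm}[\cite{SW}]\label{thm:BB}
 Let $a,b,c$ be positive integers, with $a,b$ odd and $c$ even,
 and let $m,n\ge0$ be integers, not both zero.
 Then the sum
 \[
  \sum_{\substack{n_0+\dots+n_{2m}=n\\n_0,\dots,n_{2m}\ge0}}
  \zeta_{\A}(\{c\}^{n_0},a,\{c\}^{n_1},b,\{c\}^{n_2},\dots,a,\{c\}^{n_{2m-1}},b,\{c\}^{n_{2m}})
 \]
 vanishes, and so does the same sum with $\zeta_{\A}^{\star}$ in place of $\zeta_{\A}$.
\end{thm}

They obtained it as a special case of Theorem~\ref{thm:main} below,
which they proved by a double induction on $m$ and $n$.
That induction draws on two harmonic products, the vanishing of symmetric sums,
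the reversal relation, an antipode relation between star and non-star values,
and an enumeration of set partitions.
We know of no other proof of the general statement.
Murahara and Ono~\cite[Theorem~3.1]{MO} extended it to interpolated values,
taking the result of \cite{SW} as the base of a further induction.
Murahara, Onozuka, and Seki~\cite{MOS} evaluated the sums modulo $p^2$
in the special case $(a,b,c)=(3,1,2)$.

The purpose of this note is to give a direct proof of the general statement,
in which none of the tools just listed is needed.

\subsection{Statement of the main theorem}
We keep the notation of \cite{SW}.
Let $\HH^1=\Q\langle z_1,z_2,\dots\rangle$,
and let $Z_{\A}$ and $\bar{Z}_{\A}$ be the $\Q$-linear maps $\HH^1\to\A$
that send $1$ to $1$ and send a word $z_{k_1}\dotsm z_{k_l}$ to
$\zeta_{\A}(k_1,\dots,k_l)$ and $\zeta_{\A}^{\star}(k_1,\dots,k_l)$ respectively.
For words $u$ and $v$ in the letters $z_k$,
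the shuffle $u\sha v$ is the sum, with multiplicity,
of all interleavings of $u$ and $v$ that respect the order of the letters in each.

\begin{ex}\label{ex:shuffle}
 There are three places for $z_c$ in the word $z_az_b$, so that
 \[
  z_az_b\sha z_c=z_cz_az_b+z_az_cz_b+z_az_bz_c.
 \]
\end{ex}

To a sequence $\ve{a}=(a_1,\dots,a_m;b_1,\dots,b_m;c_1,\dots,c_n)$
of positive integers we attach the element
\[
 z_{\ve{a}}=\sum_{\substack{\sigma,\tau\in\sym_m\\\rho\in\sym_n}}
 z_{a_{\sigma(1)}}z_{b_{\tau(1)}}\dotsm z_{a_{\sigma(m)}}z_{b_{\tau(m)}}
 \sha z_{c_{\rho(1)}}\dotsm z_{c_{\rho(n)}}
\]
of $\HH^1$, where $\sym_l$ denotes the group of permutations of $\{1,\dots,l\}$.

\begin{thm}[Main theorem of \cite{SW}]\label{thm:main}
 Let $m,n\ge0$ be integers, not both zero.
 If $a_1,\dots,a_m,b_1,\dots,b_m$ are odd and $c_1,\dots,c_n$ are even, then
 \[
  Z_{\A}(z_{\ve{a}})=\bar{Z}_{\A}(z_{\ve{a}})=0.
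 \]
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:BB}]
 When $a_i=a$, $b_i=b$, and $c_j=c$ for all $i$ and $j$,
 the elements $Z_{\A}(z_{\ve{a}})$ and $\bar{Z}_{\A}(z_{\ve{a}})$
 are $m!^2n!$ times the two sums in Theorem~\ref{thm:BB}.
\end{proof}

Our starting point is due to Yamamoto~\cite[Section~2]{Yamamoto},
who expressed the generating series of truncated Bowman-Bradley sums,
with and without stars, by products of $2\times2$ matrices in order to compare the two.
Lemma~\ref{lem:generating} below is that device
with a separate variable for each entry of $\ve{a}$.
The reflection $r\mapsto p-r$ and the use of a primitive root are standard,
and both appear in \cite{SW}.
What we add is the observation that, under the parity assumptions,
the reflection turns each matrix into its adjugate,
so that the whole product is a scalar (Lemma~\ref{lem:scalar}).
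For the single index $(a,b,\dots,a,b)$, the resulting formula corresponds to
an identity in the harmonic algebra due to
Hirose, Murahara, and Saito~\cite[Lemma~2.24]{HMS};
see also \cite[Lemma~2.7]{Fujita}.

\section{Proof of the main theorem}
\subsection{Outline of the proof}
Fix $\ve{a}$ as in Theorem~\ref{thm:main}, and let $p$ be an odd prime.
We work with $2\times2$ matrices over the commutative ring
$\F_p[[x_1,\dots,x_m,y_1,\dots,y_m,w_1,\dots,w_n]]$,
writing $E$ for the identity matrix.
For $r\in\F_p^{\times}$, put
\[
 N_r=\begin{pmatrix}\gamma_r&\alpha_r\\\beta_r&\gamma_r\end{pmatrix},
 \quad\text{where}\quad
 \alpha_r=\sum_{i=1}^{m}\frac{x_i}{r^{a_i}},\quad
 \beta_r=\sum_{i=1}^{m}\frac{y_i}{r^{b_i}},\quad
 \gamma_r=\sum_{j=1}^{n}\frac{w_j}{r^{c_j}}.
\]
We treat the two halves of the theorem together by setting
\[
 M_r=\begin{cases}
  E+N_r&\text{in the non-star case},\\
  (E-N_r)^{-1}=E+N_r+N_r^2+\dotsb&\text{in the star case}.
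 \end{cases}
\]
Let $S_p\in\F_p$ be the coefficient of the monomial
$\mu=x_1\dotsm x_my_1\dotsm y_mw_1\dotsm w_n$
in the $(1,1)$ entry of $M_{p-1}\dotsm M_2M_1$.
The following lemmas come from computing this product in two ways.

\begin{lem}\label{lem:generating}
 The element $(S_p)_p$ of $\A$ equals $Z_{\A}(z_{\ve{a}})$ in the non-star case
 and $\bar{Z}_{\A}(z_{\ve{a}})$ in the star case.
\end{lem}

\begin{lem}\label{lem:scalar}
 In both cases, $\det M_{-r}=\det M_r$ for all $r\in\F_p^{\times}$, and
 \[
  M_{p-1}\dotsm M_2M_1=DE,\quad\text{where}\quad
  D=\prod_{r\in\F_p^{\times}/\{\pm1\}}\det M_r.
 \]
\end{lem}

\begin{proof}[Proof that the lemmas imply Theorem~\ref{thm:main}]
 Let $k>0$ be the sum of the entries of $\ve{a}$,
 and let $g$ be a generator of $\F_p^{\times}$.
 The substitution
 \[
  x_i\mapsto g^{a_i}x_i,\qquad y_i\mapsto g^{b_i}y_i,\qquad w_j\mapsto g^{c_j}w_j
 \]
 carries $N_r$ to $N_{r/g}$, and hence $M_r$ to $M_{r/g}$.
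 It therefore permutes the factors of $D$ and leaves $D$ unchanged.
 On the other hand, it multiplies the coefficient of $\mu$ in $D$ by $g^k$.
 This coefficient is $S_p$ by Lemma~\ref{lem:scalar}, and so $g^kS_p=S_p$.
 For $p>k+1$ we have $g^k\ne1$, whence $S_p=0$.
 Lemma~\ref{lem:generating} now gives the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generating}}
The case $m=n=1$ shows the pattern.
The $(1,1)$ entry of $N_{r_1}N_{r_2}N_{r_3}$ is
\[
 \gamma_{r_1}\alpha_{r_2}\beta_{r_3}+\alpha_{r_1}\gamma_{r_2}\beta_{r_3}
 +\alpha_{r_1}\beta_{r_2}\gamma_{r_3}+\gamma_{r_1}\gamma_{r_2}\gamma_{r_3};
\]
the first three terms match the words in Example~\ref{ex:shuffle},
and the last does not involve $\mu=x_1y_1w_1$.

\begin{proof}[Proof of Lemma~\ref{lem:generating}]
 Multiplying out gives
 \begin{equation}\label{eq:expand}
  M_{p-1}\dotsm M_1=\sum_{l\ge0}\ \sum_{p>r_1>\dots>r_l\ge1}N_{r_1}\dotsm N_{r_l}
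 \end{equation}
 in the non-star case,
 and the same formula with $p>r_1\ge\dots\ge r_l\ge1$ in the star case.
 In terms of the matrix units $E_{12}$ and $E_{21}$, we have
 \[
  N_r=\sum_{i=1}^{m}\frac{x_i}{r^{a_i}}E_{12}
     +\sum_{i=1}^{m}\frac{y_i}{r^{b_i}}E_{21}
     +\sum_{j=1}^{n}\frac{w_j}{r^{c_j}}E.
 \]
 Thus $\mu$ can occur in $N_{r_1}\dotsm N_{r_l}$ only if $l=2m+n$,
 and then there is one term involving $\mu$ for each ordering of the $l$ variables.
 If $k_1,\dots,k_l$ are the entries of $\ve{a}$ in the corresponding order,
 this term is $\mu\,r_1^{-k_1}\dotsm r_l^{-k_l}$ times the matrix product
 obtained from the ordering by writing
 $E_{12}$ for each $x_i$, $E_{21}$ for each $y_i$, and $E$ for each $w_j$.
 The $(1,1)$ entry of that product is $1$
 if its factors other than $E$ read $E_{12},E_{21},\dots,E_{12},E_{21}$
 (an empty list when $m=0$), and is $0$ otherwise.
 The orderings that contribute are therefore exactly the interleavings of
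 \[
  x_{\sigma(1)},y_{\tau(1)},\dots,x_{\sigma(m)},y_{\tau(m)}
  \quad\text{with}\quad
  w_{\rho(1)},\dots,w_{\rho(n)}
 \]
 for $\sigma,\tau\in\sym_m$ and $\rho\in\sym_n$,
 and their words $z_{k_1}\dotsm z_{k_l}$ add up to $z_{\ve{a}}$.
 Summing over $r_1,\dots,r_l$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scalar}}
This is the only step that uses the parities of the entries of $\ve{a}$.

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
 The parity assumptions give
 $\alpha_{-r}=-\alpha_r$, $\beta_{-r}=-\beta_r$, and $\gamma_{-r}=\gamma_r$.
 Hence, for every scalar $\lambda$, the matrices
 \[
  E+\lambda N_r=
  \begin{pmatrix}1+\lambda\gamma_r&\lambda\alpha_r\\
                 \lambda\beta_r&1+\lambda\gamma_r\end{pmatrix},\qquad
  E+\lambda N_{-r}=
  \begin{pmatrix}1+\lambda\gamma_r&-\lambda\alpha_r\\
                 -\lambda\beta_r&1+\lambda\gamma_r\end{pmatrix}
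 \]
 are adjugate to each other:
 they have the same determinant,
 and their product in either order is that determinant times $E$.
 Taking $\lambda=1$ in the non-star case,
 and taking $\lambda=-1$ and inverting in the star case, we find that
 \begin{equation}\label{eq:pair}
  \det M_{-r}=\det M_r,\qquad M_{-r}M_r=(\det M_r)E.
 \end{equation}
 Put $h=(p-1)/2$. Since $p-r=-r$ in $\F_p$, we have
 \[
  M_{p-1}\dotsm M_1=M_{-1}M_{-2}\dotsm M_{-h}\,M_h\dotsm M_2M_1.
 \]
 By \eqref{eq:pair}, the middle pair $M_{-h}M_h$
 can be taken out of the product as the scalar $\det M_h$.
 The next pair then becomes adjacent and can be taken out in turn.
 After $h$ such steps we are left with $(\det M_h)\dotsm(\det M_1)E=DE$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
We end with two by-products.

\begin{rem}
 For each odd prime $p$, the proof of Lemma~\ref{lem:generating} identifies $S_p$
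 with the combination, prescribed by $z_{\ve{a}}$,
 of the truncated sums in Definition~\ref{defn:FMZV}.
 Since $g^kS_p=S_p$, this combination vanishes modulo $p$
 whenever $p-1$ does not divide $k$, even if $p$ is small.
 The condition cannot simply be dropped:
 for $m=0$ and $n=1$, the sum $\sum_{r=1}^{p-1}r^{-k}$ is $-1$ modulo $p$
 when $p-1$ divides $k$.
\end{rem}

\begin{rem}
 The interpolated value $\zeta_{\A}^{t}(k_1,\dots,k_l)\in\A[t]$
 is obtained by multiplying each term of the star sum by $t^e$,
 where $e$ is the number of $i$ with $r_i=r_{i+1}$.
 Enlarge the ring of coefficients from $\F_p$ to $\F_p[t]$ and take
 \[
  M_r=E+N_r+tN_r^2+t^2N_r^3+\dotsb=\bigl(E+(1-t)N_r\bigr)(E-tN_r)^{-1}.
 \]
 Then the star form of \eqref{eq:expand} acquires precisely the factors $t^e$.
 The two factors of $M_r$ commute,
 so the choices $\lambda=1-t$ and $\lambda=-t$ give \eqref{eq:pair} again.
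 The rest of the proof is unchanged
 and shows that Theorem~\ref{thm:main} holds for $\zeta_{\A}^{t}$.
 This recovers the part of \cite[Theorem~3.1]{MO} that concerns $\A$.
\end{rem}

\end{document}
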